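\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Greedy bases for Besov spaces]{Greedy bases for Besov spaces: the full range of indices and general $\ell_q$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Greedy bases; Besov spaces; quasi-Banach spaces}

\begin{abstract}
For $0<p,q\le\infty$ we show that $(\oplus_{n=1}^\infty\ell_p^n)_{\ell_q}$ has a greedy basis if and only if either $p=q$, or $p\ge1$ and $1<q<\infty$. In all other cases every unconditional basis contains a copy of the unit vector basis, and this determines the best possible growth of its Lebesgue constants. For $1<q<\infty$ we also construct a greedy basis in the $\ell_q$-sum of the initial sections of any superreflexive space with an unconditional basis. Reflexivity is not enough: $(\oplus_{n=1}^\infty\ell_1^n(\ell_\infty^n))_{\ell_q}$ has no greedy basis.
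\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Let $(x_n)$ be a basis of a real quasi-Banach space $X$, with coordinate functionals $(x_n^*)$. All bases are assumed to be seminormalized. For $x\in X$, write $\sigma_m(x)$ for the distance from $x$ to the set of linear combinations of $m$ basis vectors. A \emph{greedy approximant} $G_m(x)$ is obtained by keeping $m$ terms of the expansion of $x$ whose coefficients have the largest moduli. The \emph{Lebesgue constant} $L_m$ is the least number such that
$$\|x-G_m(x)\|\le L_m\,\sigma_m(x)$$
for every $x$ and every choice of $G_m(x)$. The basis is \emph{greedy} if $\sup_mL_m<\infty$. It is \emph{democratic} if $\|\sum_{n\in A}x_n\|\le C\|\sum_{n\in B}x_n\|$ for some $C$ and all finite sets with $|A|=|B|$. The following characterization is due to Konyagin and Temlyakov. For quasi-Banach spaces see \cite{AABW1}.

\begin{thmA}{\rm\cite{KT}}
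A basis is greedy if and only if it is unconditional and democratic.
\end{thmA}

The spaces
$$B_{p,q}=(\oplus_{n=1}^\infty\ell_p^n)_{\ell_q},\qquad 0<p,q\le\infty,$$
are isomorphic to Besov spaces on the unit interval (for $q=\infty$ we take the $c_0$-sum). Dilworth, Freeman, Odell and Schlumprecht \cite{DFOS} proved that, for $1\le p\ne q\le\infty$, the space $B_{p,q}$ has a greedy basis exactly when $1<q<\infty$. Schechtman \cite{S} then showed that $\ell_q(\ell_p)$ has none in this range of $p\ne q$, and his result was extended to indices below $1$ in \cite{AABW1}. The bases of \cite{DFOS} have recently been made $1$-greedy by renorming \cite{AABB}.

Less is known about $B_{p,q}$ when it is not locally convex. For a number of pairs with both indices in $(0,1]\cup\{2,\infty\}$, greedy bases are ruled out by uniqueness of the unconditional basis (see \cite{BCLT,AA}). On the other hand, for $0<p<1<q<\infty$ the space has an almost greedy basis \cite{AABW2}, and its Banach envelope $B_{1,q}$ has a greedy basis. The existence of greedy bases in nonlocally convex Besov spaces is one of the open problems collected by Albiac, Ansorena and Temlyakov \cite{AAT}. Our first result solves this problem. It also gives the negative part of the theorem of \cite{DFOS} a sharp quantitative form.

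\begin{thm}\label{T:1}
Let $0<p,q\le\infty$.
\begin{enumerate}
\item[a)] $B_{p,q}$ has a greedy basis if and only if either $p=q$, or $1\le p\le\infty$ and $1<q<\infty$.
\item[b)] For every other pair $(p,q)$, each unconditional basis of $B_{p,q}$ has a subsequence which, after reordering, is equivalent to the unit vector basis of $B_{p,q}$. Its Lebesgue constants satisfy
$$\inf_m\ m^{-|1/p-1/q|}L_m>0,$$
and the order $m^{|1/p-1/q|}$ is attained by the unit vector basis.
\end{enumerate}
\end{thm}

The existence statement in (a) is that of \cite{DFOS}. Its proof uses nested partitions, a maximal inequality, and interpolation between the spaces $\ell_p$. By using independent partitions instead, we can replace $\ell_p$, $1<p<\infty$, with a much more general space.

\begin{thm}\label{T:2}
Let $E$ be a superreflexive Banach space with an unconditional basis $(e_i)$, and let $E_n={\rm span}(e_i:i\le n)$. Then $(\oplus_{n=1}^\infty E_n)_{\ell_q}$ has a greedy basis for every $1<q<\infty$.
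\end{thm}

For example, $E$ may be a reflexive Orlicz sequence space, a Lorentz space $\ell_{p,r}$ with $1<p,r<\infty$, or an iterated space $\ell_{p_1}(\ell_{p_2}(\cdots(\ell_{p_k})))$ with $1<p_i<\infty$. By \cite{DFOS} the conclusion holds for $E=\ell_1$ and $E=c_0$ too. This suggests that it might hold for every Banach space $E$ with an unconditional basis. We show that it does not.

\begin{thm}\label{T:3}
For $1<q<\infty$, the space $X=(\oplus_{n=1}^\infty\ell_1^n(\ell_\infty^n))_{\ell_q}$ has no greedy basis.
\end{thm}

This space is reflexive, and by Pe\l czy\'nski's decomposition method it is isomorphic to the $\ell_q$-sum of its own initial sections. So Theorem~\ref{T:2} fails for reflexive $E$. We do not have a description of all the spaces $E$ for which its conclusion holds, and we leave the following case open.

\begin{prob}
Let $1<q<\infty$, $q\ne2$. Is there a greedy basis in $(\oplus_{n=1}^\infty\ell_1^n(\ell_2^n))_{\ell_q}$?
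\end{prob}

\section{Proof of Theorem \ref{T:1}}

The main step is the following lemma.

\begin{lem}\label{L:main}
Let $p\ne q$, and suppose that $p<1$, or $q\le1$, or $q=\infty$. For every unconditional basis of $B_{p,q}$ there is a constant $C$ such that, for each $k$, some $k$ of the basis vectors are $C$-equivalent to the unit vector basis of $\ell_p^k$.
\end{lem}

We first set up some tools, which also apply to the space of Theorem~\ref{T:3} and to its dual. Regard $X$ as a space of functions on a countable set $\Gamma$, with unit vectors $(e_\gamma)$. The set $\Gamma$ is the union of finite \emph{columns} $\Gamma_\omega$, $\omega\in\N$, one for each summand of the $\ell_q$-sum. Let $(x_n)$ be a normalized unconditional basis of $X$, and put $x_n^*(\gamma)=x_n^*(e_\gamma)$. Define measures on $\Gamma$ by
$$t_n(D)=\sum_{\gamma\in D}|x_n(\gamma)x_n^*(\gamma)|,\qquad\text{so that}\quad 1\le t_n(\Gamma)\le\|x_n^*\|\le C.$$
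The letter $C$ denotes constants which depend only on $X$ and the basis, and which may change from line to line. The sequences $(c_n)$ below are finitely supported.

A quasi-Banach lattice is \emph{L-convex} if it is $r$-convex for some $r>0$. This is clearly true of $X$. We use Kalton's extension of Krivine's inequality.

\begin{thmB}{\rm\cite[Theorems 3.3 and 4.2]{Ka}}
A quasi-Banach lattice which is isomorphic to a subspace of an L-convex lattice is L-convex. For every bounded operator $T$ between L-convex lattices there is a constant $C$ such that $\|(\sum|Tf_i|^2)^{1/2}\|\le C\|(\sum|f_i|^2)^{1/2}\|$ for all finite families $(f_i)$.
\end{thmB}

Apply this to the isomorphism between $X$ and the lattice of coefficient sequences of $(x_n)$, and to its inverse. We obtain
\begin{align}
\Big\|\Big(\sum c_n^2x_n^2\Big)^{1/2}\Big\|&\le C\Big\|\sum c_nx_n\Big\|,\label{E:1}\\
\Big\|\sum\langle|x_n^*|,|f_n|\rangle x_n\Big\|&\le C\Big\|\Big(\sum f_n^2\Big)^{1/2}\Big\|.\label{E:2}
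\end{align}
For \eqref{E:2}, change the signs of the coordinates of $f_n$ so that $x_n^*(f_n)=\langle|x_n^*|,|f_n|\rangle$, and use $|x_n^*(f_n)|\le(\sum_ix_n^*(f_i)^2)^{1/2}$. Taking $f_n=c_nx_n1_{D_n}$, we see that if $t_n(D_n)\ge\delta$ whenever $c_n\ne0$, then
\begin{equation}\label{E:3}
\frac{\delta}{C}\Big\|\sum c_nx_n\Big\|\le\Big\|\Big(\sum c_n^2x_n^21_{D_n}\Big)^{1/2}\Big\|\le C\Big\|\sum c_nx_n\Big\|.
\end{equation}
This use of square functions, and the selection of large coefficients made below, come from the work on uniqueness of unconditional bases \cite{KLW,CK}; see also \cite{S}.

\begin{lem}\label{L:hump}
Let $A_k\subset\N$ be finite sets with $\min A_k\to\infty$. After passing to a subsequence of $(A_k)$, the sets are disjoint and $\|\sum_k\sum_{n\in A_k}c_nx_n\|$ is equivalent to the $\ell_q$-norm of $(\|\sum_{n\in A_k}c_nx_n\|)_k$.
\end{lem}

\begin{proof}
For fixed $\gamma$ we have $t_n(\gamma)\le|x_n^*(e_\gamma)|\to0$. So, along a subsequence, the $A_k$ are disjoint and there are disjoint finite unions of columns $I_k$ with $t_n(I_k)\ge1/2$ for $n\in A_k$. Apply \eqref{E:3}, with $D_n=I_k$ for $n\in A_k$, to the whole sum and to each block.
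\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $(p,q)$ be as in (b). By Lemma~\ref{L:main} there are sets $A_k$, with $|A_k|=k$ and $\min A_k>k$, on which $(x_n)$ is uniformly equivalent to the basis of $\ell_p^k$. Apply Lemma~\ref{L:hump}, and keep $k$ elements of the $k$th remaining set. This gives the required subsequence.

In particular, for each $m$ there are disjoint sets $A,B$ of size $m$ such that $u=\sum_{A}x_n$ and $v=\sum_Bx_n$ have quasi-norms of order $m^{1/p}$ and $m^{1/q}$. Both $u$ and $v$ are greedy approximants of $u+v$, and $\sigma_m(u+v)\le\min(\|u\|,\|v\|)$. The lower bound for $L_m$ follows.

For the unit vector basis, let $G_m(x)=x1_A$ and let $|B|=m$. Then $\|x1_{B\setminus A}\|\le m^{|1/p-1/q|}\|x1_{A\setminus B}\|$, and so $\|x1_{A^c}\|\le Cm^{|1/p-1/q|}\|x1_{B^c}\|$. This is the upper bound.

Part (a) follows from (b), Theorem~A and \cite[Theorem 1(a)]{DFOS}, the case $p=q$ being trivial.
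\end{proof}

Two more lemmas are needed for the proof of Lemma~\ref{L:main}. The first is a form of the Kadec--Pe\l czy\'nski argument \cite{KP}. Measures on a countable set are identified with nonnegative functions.

\begin{lem}\label{L:KP}
Let $(\mu_n)$ be a family of measures of mass at most $C$ on a countable set, let $0<\vp\le C$, and let $k\in\N$. Then one of the following holds.
\begin{enumerate}
\item[i)] For some $k$ indices $n$ there are disjoint sets $D_n$ with $\mu_n(D_n)\ge\vp/2$.
\item[ii)] There is a measure $h$ of mass at most $2k^2C^2/\vp$, supported in the union of the supports of the $\mu_n$, such that $\mu_n\{\mu_n>h\}\le\vp$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
If (ii) fails, we can choose $n_1,\dots,n_k$ successively so that the set $F_j=\{\mu_{n_j}>(2kC/\vp)\sum_{i<j}\mu_{n_i}\}$ has $\mu_{n_j}(F_j)>\vp$. For $i<j$ we have $\mu_{n_i}(F_j)\le\vp/(2k)$. Take $D_{n_i}=F_i\setminus\bigcup_{j>i}F_j$.
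\end{proof}

\begin{lem}\label{L:H}
Let $q\le1$ and $q<p$. If $B_{p,q}$ is isomorphic to a complemented subspace of an $\ell_q$-sum of Hilbert spaces $H_\omega$, then $p=2$ and $\sup_\omega\dim H_\omega=\infty$.
\end{lem}

\begin{proof}
For every $N$ there are operators $U\colon\ell_p^N\to(\oplus H_\omega)_{\ell_q}$ and $V\colon(\oplus H_\omega)_{\ell_q}\to\ell_p^N$ with $VU=I$, $\|U\|\le1$ and $\|V\|\le C$. Denote their components by $U_\omega$ and $V_\omega$. Put $a_j(\omega)=\|U_\omega e_j\|$ and $b_j(\omega)=\|V_\omega^*e_j^*\|\le C$. Then $\sum_\omega a_j(\omega)\le1\le\sum_\omega a_j(\omega)b_j(\omega)$. If $(r_j)$ are independent random signs, the Khintchine--Kahane inequality gives
\begin{equation}\label{E:4}
\sum_\omega\Big(\sum_ja_j(\omega)^2\Big)^{q/2}\le C\,\E\Big\|U\sum_jr_je_j\Big\|^q\le CN^{q/p}.
\end{equation}
By Minkowski's inequality the left side is at least $N^{q/2}/C$. Hence $p\le2$.

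Let $J_\omega=\{j:b_j(\omega)\ge1/2\}$. If $p<2$, then
$$|J_\omega|/4\le\E\Big\|V_\omega^*\sum_{j\in J_\omega}r_je_j^*\Big\|^2\le C|J_\omega|^{2\max(0,1-1/p)}.$$
If $p=2$, then $|J_\omega|/4\le\sum_jb_j(\omega)^2\le C\dim H_\omega$. So if the conclusion fails, $|J_\omega|\le K$ for some $K$ independent of $N$ and $\omega$. For each $j$ we have $\sum_{\omega:j\in J_\omega}a_j(\omega)\ge1/(2C)$. As $q\le1$, it follows that $\sum_\omega\max_ja_j(\omega)^q\ge N/(CK)$. This contradicts \eqref{E:4} for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}]
We distinguish three cases.

\smallskip\noindent\emph{Case 1: $p<1$.}
For a number $\delta>0$, to be chosen, let $A$ be the set of $n$ for which some point $\gamma_n$ has $t_n(\gamma_n)\ge\delta$. For $n\in A$ we have $\delta/C\le|x_n(\gamma_n)|\le1$. By \eqref{E:3}, $\|\sum_{n\in A}c_nx_n\|$ is equivalent to
$$\Big\|\sum_\gamma\Big(\sum_{n\in A:\,\gamma_n=\gamma}c_n^2\Big)^{1/2}e_\gamma\Big\|.$$
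If the number of distinct points $\gamma_n$ in a column is unbounded, the lemma follows. Suppose that it is bounded. Then the closed span $[x_n]_{n\in A}$ is isomorphic to an $\ell_q$-sum of Hilbert spaces. We show that this is impossible for small $\delta$.

Assume first that $q<1$, and put $s=\max(p,q)$. Then $\sum_\gamma t_n(\gamma)^s\le C$, while $t_n(\Gamma)\ge1$. So $A=\N$ for small $\delta$. If $q<p$, this contradicts Lemma~\ref{L:H}. If $p<q$, it gives $X$ an equivalent $q$-norm, which is impossible since $X$ contains every $\ell_p^n$.

Now assume that $q\ge1$. We claim that for every $N$, if $\delta$ is small enough, then
\begin{equation}\label{E:5}
\Big\|\sum_{j=1}^Ny_j\Big\|\le CN\max_j\|y_j\|\qquad\text{for all }y_1,\dots,y_N\in[x_n]_{n\notin A},
\end{equation}
where $C$ is independent of $N$ and $\delta$. For $n\notin A$ we have
$$t_n(\Gamma_\omega)\le\delta^{1-p}\sum_{\gamma\in\Gamma_\omega}t_n(\gamma)^p\le C\delta^{1-p}.$$
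Give each column one of $N$ colors, independently and uniformly at random, and let $W_j$ be the union of the columns of color $j$. The variable $t_n(W_j)$ has mean at least $1/N$ and variance at most $C\delta^{1-p}/N$. By Chebyshev's inequality we may choose $\delta$ so that, for each $n\notin A$,
\begin{equation}\label{E:6}
\Prob\big(t_n(W_j)\ge1/(2N)\text{ for all }j\le N\big)\ge1/2.
\end{equation}
Let $y_j=\sum_{n\notin A}c_{j,n}x_n$ be finite sums with $\|y_j\|\le1$, and put
$$S_j=\Big(\sum_nc_{j,n}^2x_n^2\Big)^{1/2},\qquad z_n=\sum_j|c_{j,n}|\,t_n(W_j).$$
Inequality \eqref{E:2}, with $f_n=\sum_jc_{j,n}x_n1_{W_j}$, gives $\|\sum z_nx_n\|\le C\|\sum_jS_j1_{W_j}\|$. For $q<\infty$ we have $\E\|\sum_jS_j1_{W_j}\|^q=N^{-1}\sum_j\|S_j\|^q\le C$. For $q=\infty$ we have $\|\sum_jS_j1_{W_j}\|\le\max_j\|S_j\|\le C$. In both cases $\E\|\sum z_nx_n\|^p\le C$.

Since $p\le\min(2,q)$, the expression $\|(\sum c_n^2x_n^2)^{1/2}\|^p$ is a convex function of $(|c_n|^p)$. Therefore Jensen's inequality and \eqref{E:3} give $\|\sum(\E z_n^p)^{1/p}x_n\|\le C$. By \eqref{E:6}, $(\E z_n^p)^{1/p}\ge2^{-1/p}(2N)^{-1}\sum_j|c_{j,n}|$. This proves \eqref{E:5}.

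Let $P$ be the basis projection onto $[x_n]_{n\in A}$. Its range is now isomorphic to a Banach space. Choose disjoint subsets $I_1,\dots,I_N$ of one column, each of size $M$, and put $w_j=M^{-1/p}\sum_{\gamma\in I_j}e_\gamma$. Then $\|w_j\|=1$ and $\|Pw_j\|\le C'M^{1-1/p}$, with $C'$ independent of $M$. Since $X$ is $p$-normed, \eqref{E:5} yields
$$N=\Big\|\sum_jw_j\Big\|^p\le\sum_j\|Pw_j\|^p+\Big\|\sum_j(I-P)w_j\Big\|^p\le N(C')^pM^{p-1}+(CN)^p.$$
Letting $M\to\infty$ gives $N\le(CN)^p$, which is false for large $N$.

\smallskip\noindent\emph{Case 2: $q\le1\le p$.}
Put $a_n(\omega)=\|x_n1_{\Gamma_\omega}\|_p$ and $b_n(\omega)=\|x_n^*1_{\Gamma_\omega}\|_{p'}$, where $p'$ is conjugate to $p$. Then $\|a_n\|_q=1$, $b_n\le C$ and $t_n(\Gamma_\omega)\le a_n(\omega)b_n(\omega)$. We first find $\delta>0$ and sets $\tau_\omega\subset\N$ with the following properties.
\begin{enumerate}
\item[(P1)] $s_n:=\sum_{\omega:n\in\tau_\omega}t_n(\Gamma_\omega)\ge\delta$ for every $n$.
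\item[(P2)] For each $\omega$ there are a sequence $h\ge0$ with $\|h\|_q\le C$, and unions of columns $G_n$, $n\in\tau_\omega$, such that $t_n(G_n)\ge\delta$ and $a_n\le h$ on the columns of $G_n$. If $q<1$, then $G_n=\Gamma_\omega$.
\end{enumerate}
If $q<1$, then $\sum_\omega t_n(\Gamma_\omega)^q\le C$, so $\max_\omega t_n(\Gamma_\omega)\ge\delta$ for some $\delta>0$ and all $n$. Take $\tau_\omega=\{n:t_n(\Gamma_\omega)\ge\delta\}$ and $h=1_{\{\omega\}}$.

If $q=1$, take $\tau_\omega=\{n:b_n(\omega)\ge1/2\}$, so that $s_n\ge1/2$. Using \eqref{E:2} with norm one vectors $f_n$ supported on $\Gamma_\omega$, we get
$$\Big\|\sum_{n\in F}x_n\Big\|\le C|F|^{1/\min(p,2)}\qquad(F\subset\tau_\omega).$$
Apply Lemma~\ref{L:KP} to $(a_n)_{n\in\tau_\omega}$, with $\vp=1/(2\sup_n\|x_n^*\|)$. By \eqref{E:1}, alternative (i) would give a set $F$ of size $k$ with $\|\sum_Fx_n\|\ge k/C$. Since $p>1$, this is impossible for a large $k$ which does not depend on $\omega$. So (ii) provides $h$. The union $G_n$ of the columns on which $a_n\le h$ satisfies $t_n(G_n)\ge1/2$, and (P2) holds.

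Next apply Lemma~\ref{L:KP} to the measures $t_n1_{G_n}$, $n\in\tau_\omega$, with $\vp=\delta/2$. In alternative (i) we get $k$ disjoint sets $D_n\subset G_n$ with $t_n(D_n)\ge\delta/4$. By (P2), $\|\sum c_nx_n1_{D_n}\|\le\|h\|_q\|c\|_p$. By Minkowski's inequality,
$$\Big\|\sum c_nx_n1_{D_n}\Big\|\ge\Big\|\sum c_nx_n1_{D_n}\Big\|_{B_{p,1}}\ge\big\|\big(c_n\|x_n1_{D_n}\|_{B_{p,1}}\big)_n\big\|_p\ge\frac{\delta}{C}\|c\|_p.$$
So, by \eqref{E:3}, these $k$ basis vectors are equivalent to the basis of $\ell_p^k$ with a constant independent of $k$ and $\omega$. We may therefore assume that, for some fixed $k$, alternative (ii) holds for all $\omega$.

Thus for each $\omega$ there is a measure $\nu$ on $\Gamma$, of uniformly bounded mass, such that $t_n\{t_n\le\nu\}\ge\delta/2$ for $n\in\tau_\omega$. If $q<1$, it is supported on $\Gamma_\omega$. On a column of $\nu$-mass $m>0$ put $g=m(\nu/m)^{1/p}$ and $g^*=(\nu/m)^{1/p'}$, and put $g=g^*=0$ on the other columns. Then $gg^*=\nu$, $\|g\|\le C$ and $\|g^*\|_{X^*}\le1$.

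The sets $\{|x_n|<g/R\}$ and $\{|x_n^*|<g^*/R\}$ have $t_n$-measure at most $C/R$. Remove them from $\{0<t_n\le\nu\}$. For a large constant $R$, this leaves a set $D_n$ with $t_n(D_n)\ge\delta/4$ on which $|x_n|\le Rg$ and $|x_n^*|\le Rg^*$. For $c$ supported on $\tau_\omega$, \eqref{E:3} gives $\|\sum c_nx_n\|\le C\|c\|_2$. In the other direction,
$$\frac\delta4\|c\|_2^2\le\sum c_n^2t_n(D_n)\le R\|c\|_2\Big\langle g^*,\Big(\sum c_n^2x_n^2\Big)^{1/2}\Big\rangle\le C\|c\|_2\Big\|\sum c_nx_n\Big\|.$$
Hence the families $(x_n)_{n\in\tau_\omega}$ are uniformly equivalent to orthonormal systems. Denote their closed spans by $H_\omega$, and define
$$U\Big(\sum c_nx_n\Big)=\Big(\sum_{n\in\tau_\omega}c_n\frac{t_n(\Gamma_\omega)}{s_n}x_n\Big)_\omega.$$
By \eqref{E:2} and (P1), the $\omega$th component has quasi-norm at most $C\|(\sum c_n^2x_n^2)^{1/2}1_{\Gamma_\omega}\|$. So $U\colon X\to(\oplus H_\omega)_{\ell_q}$ is bounded, by \eqref{E:1}. The map $(y_\omega)\mapsto\sum y_\omega$ is a bounded left inverse of $U$, because $X$ is $q$-normed. Lemma~\ref{L:H} now shows that $p=2$ and $\sup_\omega|\tau_\omega|=\infty$. The sets $\tau_\omega$ then contain the required copies of the basis of $\ell_2^k$.

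\smallskip\noindent\emph{Case 3: $q=\infty$ and $1\le p<\infty$.}
Since $X^*=B_{p',1}$ is separable, $(x_n)$ is shrinking \cite[Theorem 1.c.9]{LT}. Apply Case 2 to the unconditional basis $(x_n^*)$ of $X^*$, and dualize.
\end{proof}

\section{Proofs of Theorems \ref{T:2} and \ref{T:3}}

For Theorem~\ref{T:2} we may assume that $(e_i)$ is normalized and $1$-unconditional. As in \cite{DFOS}, we reduce the theorem to a finite dimensional statement.

\begin{lem}\label{L:fd}
There is a constant $C$ such that for every $N$ there are $M\in\N$ and a $C$-complemented subspace $Y_N$ of $\ell_q^M(E_N)$ with the following properties.
\begin{enumerate}
\item[a)] $Y_N$ has a $1$-unconditional basis $(u_a)$ with $|A|/2\le\|\sum_{a\in A}u_a\|^q\le2^q|A|$ for all sets $A$.
\item[b)] $E_N$ is isometric to a $1$-complemented subspace of $Y_N$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:2}]
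By (a) and Theorem~A, the space $Y=(\oplus Y_N)_{\ell_q}$ has a greedy basis. Let $X=(\oplus E_n)_{\ell_q}$. Each of $X$, $Y$ and $\ell_q(X)$ is isomorphic to a complemented subspace of each of the others. This follows from the lemma and from the fact that $E_N$ is $1$-complemented in $E_n$ for $n\ge N$. Since $\ell_q(X)$ is isometric to its own $\ell_q$-sum, Pe\l czy\'nski's decomposition method \cite{Pe} shows that the three spaces are isomorphic.
\end{proof}

The bound for the projection onto $Y_N$ comes from a theorem of Pisier. Recall that superreflexive spaces have nontrivial type.

\begin{thmC}{\rm\cite{Pi}}
Let $(\mu_t)_{t\ge0}$ be a weakly continuous convolution semigroup of symmetric probability measures on a compact abelian group $G$. Let $E$ be a complex Banach space of nontrivial type, and let $1<q<\infty$. Then the semigroup $T_tf=\mu_t*f$ on $L_q(G;E)$ extends holomorphically to a sector $|\arg z|<\theta$, for some $\theta>0$.
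\end{thmC}

\begin{proof}[Proof of Lemma \ref{L:fd}]
Choose integers $m_i\ge2$ with $m_{i+1}\ge2^qm_i$. Let $G=\prod_{i=1}^\infty\mathbb Z_{m_i}$, with its Haar probability $\otimes_i\lambda_i$. The functions in $L_q(G;E)$ which take values in $E_N$ and depend only on $g_1,\dots,g_N$ form a space $Z_N$ isometric to $\ell_q^M(E_N)$, where $M=m_1\cdots m_N$. Let $Y_N\subset Z_N$ be spanned by
$$u_{i,k}(g)=m_i^{1/q}1_{\{g_i=k\}}e_i\qquad(i\le N,\ k\in\mathbb Z_{m_i}).$$
These vectors are disjoint in the lattice $Z_N$, so they are $1$-unconditional. The space $Y_N$ contains the constant functions, which gives (b).

For a set $A$ of indices put $I(g)=\{i:(i,g_i)\in A\}$. The growth of $(m_i)$ implies that
$$\frac12\sum_{i\in I(g)}m_i\le\Big\|\sum_{i\in I(g)}m_i^{1/q}e_i\Big\|^q\le2^q\sum_{i\in I(g)}m_i.$$
Integration over $G$ gives (a).

Let $\E_i$ be the conditional expectation with respect to $g_i$. The formula $Qf=\sum_{i\le N}e_i^*(\E_if)e_i$ defines a projection of $Z_N$ onto $Y_N$. To bound it, apply Theorem~C to the complexification of $E$ and to $\mu_t=\otimes_i(e^{-t}\delta_0+(1-e^{-t})\lambda_i)$. If $J_i$ denotes integration in the $i$th coordinate, then on $Z_N$ we have
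$$T_z=\prod_{i\le N}\big(J_i+e^{-z}(I-J_i)\big),$$
first for $z>0$ and then throughout the sector. This is a polynomial in $e^{-z}$ whose linear coefficient is $H=\sum_{i\le N}(\E_i-\E)$. Fix $a>0$ so large that the segment from $a-i\pi$ to $a+i\pi$ lies in the sector. Then
$$H=\frac1{2\pi}\int_{-\pi}^{\pi}e^{a+is}\,T_{a+is}\,ds\quad\text{on }Z_N,$$
so $\|H\|$ is bounded independently of $N$.

The functions $h_i=\E_if-\E f$ are independent and have mean zero. Hence $\|\sum r_ih_i\|\le2\|Hf\|$ for all signs $(r_i)$. Let $D_r$ be the isometry of $E_N$ given by $D_re_i=r_ie_i$. The average of $D_r(\sum r_ih_i)$ over all signs is $\sum e_i^*(h_i)e_i=Qf-\E f$. Thus $\|Q\|\le1+2\|H\|$.
\end{proof}

We turn to the counterexample. The idea is to select basis vectors at random, at a rate for which the number selected at a typical point has a Poisson tail. The $\ell_1$-structure of $X$ forces this number to be essentially bounded, and democracy forces it not to be.

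\begin{proof}[Proof of Theorem \ref{T:3}]
Here $\Gamma=\{(\omega,l,m):l,m\le\omega\}$. We call the set of points with given $(\omega,l)$ a \emph{row}, and we denote rows by $\xi$. For a function $f$ on $\Gamma$, let $|f|_\infty(\xi)$ and $|f|_1(\xi)$ be the $\ell_\infty$-norm and the $\ell_1$-norm of $f$ on the row $\xi$. With $L=B_{1,q}$, regarded as a space of functions of $\xi$, we have
$$\|f\|_X=\big\||f|_\infty\big\|_L,\qquad\|f\|_{X^*}=\big\||f|_1\big\|_{L^*}.$$
Functions of $\omega$ are regarded as functions of $\xi$, and functions of $\xi$ as functions on $\Gamma$. The $L^*$-norm of a function of $\omega$ is its $\ell_{q'}$-norm.

Suppose that $(x_n)$ is a normalized greedy basis of $X$. By Lemma~\ref{L:hump} and democracy,
\begin{equation}\label{E:7}
\Big\|\sum_{n\in F}x_n\Big\|\ge|F|^{1/q}/C\qquad\text{for all finite }F.
\end{equation}
Since $X$ is reflexive, \eqref{E:1}--\eqref{E:3} also hold for the basis $(x_n^*)$ of $X^*$, with the same measures $t_n$. We shall choose a small $\eta\in(0,1)$, then a large integer $K$, and then a large integer $N$. No other constant below depends on these three numbers.

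\smallskip\noindent\emph{Step 1: coefficients.}
Fix $\omega_0\ge\max(K,N)$, and write $e_{j,i}=e_{(\omega_0,j,i)}$ for $j\le N$ and $i\le K$. Put
$$\alpha^j_n=\Big(\sum_ix_n^*(e_{j,i})^2\Big)^{1/2},\qquad\beta_n^j=\frac1K\max_i|e_{j,i}^*(x_n)|.$$
Partition $\N$ into sets $A^j_1,\dots,A^j_K$ according to an index at which the maximum is attained. Then
\begin{equation}\label{E:8}
\Big\|\sum_n\alpha_n^jx_n\Big\|\le C,\quad\Big\|\sum_{n\in A^j_i}\beta^j_nx_n^*\Big\|\le\frac CK,\quad\Big\|\sum_n\Big(\sum_j(\beta_n^j)^2\Big)^{1/2}x_n^*\Big\|\le C.
\end{equation}
The first estimate follows from Theorem~B, since $\|\sum_ie_{j,i}\|=1$. The second follows from unconditionality. For the third, use $(\sum_j(\beta_n^j)^2)^{1/2}\le K^{-1}\sum_i(\sum_je_{j,i}^*(x_n)^2)^{1/2}$, Theorem~B, and $\|\sum_je_{j,i}^*\|=1$.

We have $\sum_n|x_n^*(e_{j,i})e_{j,i}^*(x_n)|\ge1$. For a small constant $\vp_0$, the terms with $|x_n^*(e_{j,i})|\le\vp_0\alpha_n^j$ contribute at most $C\vp_0\le1/2$ to this sum. For fixed $n$, the sum of $|x_n^*(e_{j,i})|$ over the other indices $i$ is at most $\alpha_n^j/\vp_0$. Summing over $i$ gives $\sum_n\alpha_n^j\beta_n^j\ge\vp_0/2$. For each $j$, keep only finitely many $n$, all with $\alpha_n^j\beta_n^j>0$, in such a way that this sum is still at least $\vp_0/4$. Set the other coefficients equal to zero.

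\smallskip\noindent\emph{Step 2: restriction to good sets.}
We omit the superscript $j$ when $j$ is fixed. Let $(r_n)$ be independent random signs, let $R_i=\sum_{n\in A_i}r_n\alpha_nx_n$, and define
\begin{gather*}
\phi=\E\Big|\sum_iR_i\Big|_\infty,\qquad w=\Big|\Big(\sum_n(\beta_nx_n^*)^2\Big)^{1/2}\Big|_1,\qquad w_i=\Big|\Big(\sum_{n\in A_i}(\beta_nx_n^*)^2\Big)^{1/2}\Big|_1,\\
v=\max_iw_i,\qquad\psi(\omega)=\max_l\Big(\sum_jw^j(\omega,l)^2\Big)^{1/2}.
\end{gather*}
By \eqref{E:8}, \eqref{E:1} and Minkowski's inequality,
$$\|\phi\|_L\le C,\quad\|\psi\|_{L^*}\le C,\quad\|w_i\|_{L^*}\le C/K,\quad\|v\|_{L^*}\le\Big(\sum_i\|w_i\|_{L^*}^{q'}\Big)^{1/q'}\le CK^{-1/q}.$$
By Khintchine's inequality,
\begin{equation}\label{E:9}
\Big(\sum_n\alpha_n^2x_n^2\Big)^{1/2}\le2\phi.
\end{equation}
Consider the measure $\pi(n,\gamma)=\alpha_n\beta_nt_n(\gamma)$, whose mass is at least $\vp_0/4$. By the Cauchy--Schwarz inequality, $\pi(\N\times\xi)\le2\phi(\xi)w(\xi)\le2\phi(\xi)\psi(\xi)$. We discard the pairs $(n,\gamma)$ for which, at $\gamma$,
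$$w<\vp\psi,\qquad\text{or}\qquad v>\eta\psi,\qquad\text{or}\qquad\alpha_n|x_n|<\vp'\phi.$$
Here $\vp$ and $\vp'$ are small constants. The pairs of the first kind have $\pi$-measure at most $C\vp$. Those of the second kind have measure at most $2\eta^{-1}\langle\phi,v\rangle\le C\eta^{-1}K^{-1/q}$.

For the third kind, fix a row $\xi$ with $\phi(\xi)>0$. L\'evy's inequality gives $\Prob(\max_i|R_i|_\infty(\xi)>4\phi(\xi))\le1/2$. By independence,
$$\sum_i\Prob\big(|R_i|_\infty(\xi)>4\phi(\xi)\big)\le1.$$
Call $i$ \emph{exceptional} if, for some $\gamma\in\xi$, those numbers $\alpha_n|x_n(\gamma)|$, $n\in A_i$, which are less than $\vp'\phi(\xi)$ have $\ell_2$-norm greater than $\vp\phi(\xi)$. Suppose that $\vp'$ is small in terms of $\vp$. Apply the Berry--Esseen theorem to the corresponding terms of $R_i(\gamma)$, and use the symmetry of the sum of the other terms. This gives $\Prob(R_i(\gamma)>4\phi(\xi))\ge\frac14\Prob(\mathsf g>4/\vp)$, where $\mathsf g$ is a standard Gaussian variable. So the number of exceptional indices in each row is at most a constant $B_\vp$. By the Cauchy--Schwarz inequality and \eqref{E:9}, the pairs of the third kind have measure at most
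$$\vp\sum_i\langle\phi,w_i\rangle+2B_\vp\langle\phi,v\rangle\le C\vp+CB_\vp K^{-1/q}.$$

Fix $\vp$ and $\vp'$, and take $K$ large in terms of $\eta$, so that the remaining pairs have measure at least $\vp_0/8$. Let $G_n$ be the set of $\gamma$ such that $(n,\gamma)$ remains and $\pi(n,\gamma)>0$. Since $\sum\alpha_n\beta_n\le C$ and $t_n(\Gamma)\le C$, there are a constant $\delta>0$ and a finite set $\mathcal N=\mathcal N^j$ such that
$$t_n(G_n)\ge\delta\quad(n\in\mathcal N),\qquad\sum_{n\in\mathcal N}\alpha_n\beta_n\ge\delta.$$
From now on, $n$ ranges over $\mathcal N$. Let $\widehat G_n$ be the union of the rows which meet $G_n$. Define $k_n=\beta_n|x_n^*1_{G_n}|_1/\psi$ on $\widehat G_n$, and $k_n=0$ elsewhere. Then
\begin{equation}\label{E:10}
k_n\le\eta,\qquad\sum_nk_n\le C,\qquad\alpha_n\beta_nt_n(G_n\cap\xi)\le2\phi(\xi)\psi(\xi)k_n(\xi).
\end{equation}
The first estimate holds because $v\le\eta\psi$ on $\widehat G_n$. The second holds because $w\le\psi$ and because, by \eqref{E:9}, each point lies in at most $4/(\vp')^2$ of the sets $G_n$. The third follows from \eqref{E:9}. Also, since $w^j\ge\vp\psi>0$ on $\widehat G^j_n$,
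\begin{equation}\label{E:11}
\text{each row meets $\textstyle\bigcup_nG_n^j$ for at most $\vp^{-2}$ values of $j$.}
\end{equation}

Choose a linear order $\prec$ on $\mathcal N$ in which $\alpha_n$ is nondecreasing. On $\widehat G_{n'}$ we have $\phi\le\alpha_{n'}|x_{n'}|_\infty/\vp'$. So \eqref{E:2} and \eqref{E:9} give
$$\Big\|\sum_n\alpha_nt_n(\widehat G_{n'})x_n\Big\|\le C\|\phi1_{\widehat G_{n'}}\|_L\le C\alpha_{n'}.$$
Together with \eqref{E:7}, this shows that for every $n'$ and every $a>0$,
\begin{equation}\label{E:12}
\big|\{n\succ n':t_n(\widehat G_{n'})\ge a\}\big|\le Ca^{-q}.
\end{equation}

\smallskip\noindent\emph{Step 3: an upper estimate.}
Let $\theta_n\in(0,\eta]$ be a median of $k_n$ with respect to the measure $t_n1_{G_n}$. Thus both $G_n\cap\{k_n\le\theta_n\}$ and $G_n\cap\{k_n\ge\theta_n\}$ have $t_n$-measure at least $\delta/2$. For $H\subset\mathcal N$ define
\begin{gather*}
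D_n=G_n\cap\{k_n\le\theta_n\}\cap\Big\{\sum_{n'\in H,\ n'\prec n}\frac{k_{n'}}{\theta_{n'}}\le1\Big\},\\
H'=\{n\in H:t_n(D_n)\ge\delta/4\},\qquad Z_H=\Big(\sum_{n\in H'}\frac{k_n^2}{\theta_n^2}\Big)^{1/2}.
\end{gather*}
By considering the last $n\in H$ for which $D_n$ meets a given row, we see that
\begin{equation}\label{E:13}
\sum_{n\in H}\theta_n^{-1}\beta_n|x_n^*1_{D_n}|_1\le2\psi.
\end{equation}

Take any sets $H^j\subset\mathcal N^j$, $j\le N$. Let $b_n$ be the maximum of $\beta_n^j/\theta_n^j$ over those $j$ with $n\in(H^j)'$, and let $b_n=0$ if there is no such $j$. Apply \eqref{E:3} in $X^*$, using for each $n$ the set $D_n^j$ of a maximizing $j$. By \eqref{E:11} and \eqref{E:13}, $\|\sum b_nx_n^*\|\le C$. On the other hand, for every $j$,
$$\psi Z^j_{H^j}\le\Big(\sum b_n^2|x_n^*|_1^2\Big)^{1/2}\le\Big|\Big(\sum(b_nx_n^*)^2\Big)^{1/2}\Big|_1.$$
So \eqref{E:1} gives $\|\psi\max_jZ^j_{H^j}\|_{L^*}\le C$.

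Now define functions of $\omega$ by $\Psi_0=0$ and
$$\Psi_j(\omega)=\max\Big(\Psi_{j-1}(\omega),\ \psi(\omega)\max_lZ^j_{H^j}(\omega,l)\Big),$$
choosing $H^j$ at each stage to maximize $\|\Psi_j-\Psi_{j-1}\|_{q'}$. Then
$$\sum_j\|\Psi_j-\Psi_{j-1}\|_{q'}^{q'}\le\|\Psi_N\|_{q'}^{q'}\le C.$$
Hence there is an index $j$, fixed from now on, such that $\Psi=\Psi_{j-1}$ satisfies $\|\Psi\|_{L^*}\le C$ and
\begin{equation}\label{E:14}
\|(\psi Z_H-\Psi)_+\|_{L^*}\le CN^{-1/q'}\qquad\text{for every }H\subset\mathcal N.
\end{equation}

\smallskip\noindent\emph{Step 4: a lower estimate.}
Let $\mu=\phi\psi$. This is a measure on the set of rows, of mass at most $C$. Put $I_\xi=\{n:k_n(\xi)\ge\theta_n\}$ and $u(\xi)=\sum_{n\in I_\xi}k_n(\xi)$. By \eqref{E:10} and the choice of $\theta_n$, we have $u\le C$ and $\int u\,d\mu\ge\delta^2/4$. So $\mu\{u\ge2\kappa\}\ge2\kappa$ for some constant $\kappa>0$. Moreover, $\mu\{\Psi>T\psi\}\le\langle\phi,\Psi\rangle/T\le\kappa$ for a large constant $T\in\N$. Thus the set $\Xi=\{u\ge2\kappa,\ \Psi\le T\psi\}$ has $\mu(\Xi)\ge\kappa$. By \eqref{E:14},
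\begin{equation}\label{E:15}
\int_\Xi(Z_H-T)_+\,d\mu\le CN^{-1/q'}\qquad\text{for every }H\subset\mathcal N.
\end{equation}

Let $H$ be a random set which contains each $n$ independently with probability $\lambda\theta_n$, where $\lambda$ is a small constant. We shall find a constant $\rho>0$ such that
\begin{equation}\label{E:16}
\E(Z_H(\xi)-T)_+\ge\rho\qquad(\xi\in\Xi).
\end{equation}
This contradicts \eqref{E:15} for large $N$.

Fix $\xi\in\Xi$ and put $s=4T^2$. Call $F\subset I_\xi$ \emph{separated} if $t_n(\widehat G_{n'})<\delta/(8s)$ whenever $n,n'\in F$ and $n'\prec n$. We claim that for separated $F$ with $|F|\le s$,
\begin{equation}\label{E:17}
\Prob\big(H\cap I_\xi=F\text{ and }F\subset H'\big)\ge\frac12\prod_{n\in F}\lambda\theta_n.
\end{equation}
Condition on the event $F\subset H$. The probability that $H$ contains another element of $I_\xi$ is at most $\lambda u(\xi)\le C\lambda$. For $n\in F$, the set
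$$\big(G_n\cap\{k_n\le\theta_n\}\big)\setminus\bigcup_{n'\in F,\ n'\prec n}\widehat G_{n'}$$
has $t_n$-measure at least $3\delta/8$. At each of its points, the sum in the definition of $D_n$ receives no contribution from $F$, and so has expectation at most $\lambda\sum k_{n'}\le C\lambda$. By Markov's inequality, the part of this set outside $D_n$ has expected $t_n$-measure at most $C\lambda$. Hence $n\notin H'$ has conditional probability at most $8C\lambda/\delta$. For small $\lambda$, the union bound gives \eqref{E:17}.

The events in \eqref{E:17} are disjoint for distinct $F$. Suppose first that the indices with $k_n(\xi)>2T\theta_n$ contribute at least $\kappa$ to $u(\xi)$. Applying \eqref{E:17} to each of these indices, we get
$$\E(Z_H(\xi)-T)_+\ge\sum_{n:\,k_n(\xi)>2T\theta_n}\frac{k_n(\xi)}{2\theta_n}\cdot\frac{\lambda\theta_n}2\ge\frac{\lambda\kappa}4.$$

Otherwise $\Theta=\sum_{n\in I_\xi}\theta_n\ge\kappa/(2T)$. Draw $s$ elements of $I_\xi$ independently, with probabilities $\theta_n/\Theta$. By \eqref{E:12} and $\theta_n\le\eta$, the probability that two of them coincide or violate the separation condition is at most $Cs^{2+q}\eta/\Theta$. Choose $\eta$ so that this is at most $1/2$ whenever $\Theta\ge\kappa/(2T)$. Then the sum of $\prod_{n\in F}\theta_n$ over all separated sets $F$ of size $s$ is at least $\Theta^s/(2\,s!)$. On each of the corresponding events in \eqref{E:17} we have $Z_H(\xi)\ge\sqrt s=2T$. Therefore
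$$\E(Z_H(\xi)-T)_+\ge\frac{T}{4\,s!}\Big(\frac{\lambda\kappa}{2T}\Big)^s.$$
This proves \eqref{E:16}, and with it the theorem.
\end{proof}

\end{document}
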